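\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\HT}{\Vol_{\mathrm{HT}}}
\newcommand{\HH}{\mathbb H^n}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A dimension-free entropy--volume inequality]{A dimension-free entropy--volume inequality for strictly convex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalized entropy of a finite volume strictly convex projective structure on a hyperbolic $n$-manifold, $n\geq3$, is at least $1/(2\pi e)$ times that of the hyperbolic metric. This replaces the eccentricity factor in the inequality of Bray and Constantine by the $n$-th power of an absolute constant. For arbitrary Finsler metrics on closed hyperbolic manifolds we obtain the same bound with a loss of order $\sqrt{\log n}$. We also show that the volume of a cusped structure tends to infinity when its entropy tends to $\frac{n-1}2$.
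\end{abstract}

\maketitle

\section{Introduction}

Bray and Constantine \cite[Theorem 1.1]{BC} showed that the Hilbert metric $F_\Omega$ of a finite volume strictly convex projective structure on a hyperbolic manifold $(Y,g_0)$ of dimension $n\geq3$ satisfies
\begin{equation}\label{eq:BC}
N\,h(F_\Omega)^n\Vol(Y,F_\Omega)\geq h(g_0)^n\Vol(Y,g_0).
\end{equation}
Here $h$ is the volume growth entropy, $\Vol$ is the Hilbert (Busemann--Hausdorff) volume, and $N=N(F_\Omega)$ is an eccentricity factor. Their uniform bound on $N^{1/n}$ tends to infinity with $n$. Our main result removes this dependence on the dimension. It holds even for the Holmes--Thompson volume $\HT\leq\Vol$.

\begin{thm}\label{thm:main}
Let $Y$ be a manifold of dimension $n\geq3$ carrying a strictly convex projective structure and a complete hyperbolic metric $g_0$, both of finite volume. Then
\[
2(n+1)(\pi e)^n\,h(F_\Omega)^n\,\HT(Y,F_\Omega)\geq h(g_0)^n\Vol(Y,g_0).
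\]
In particular,
\[
h(F_\Omega)\Vol(Y,F_\Omega)^{1/n}\geq\frac1{2\pi e}\,h(g_0)\Vol(Y,g_0)^{1/n}.
\]
\end{thm}

If $Y$ has a cusp, then $h(F_\Omega)>\frac{n-1}2$, so no inequality of the form \eqref{eq:BC} can force the volume to diverge. The introduction of \cite{BC} raises the question of whether the volume must nevertheless tend to infinity as the entropy tends to $\frac{n-1}2$. It must.

\begin{thm}\label{thm:cusp}
There is a constant $C_n$, depending only on $n$, such that every noncompact $Y$ as in Theorem \ref{thm:main} satisfies
\[
h(F_\Omega)\geq\frac{n-1}2+e^{-C_n\Vol(Y,F_\Omega)}.
\]
\end{thm}

A variant of the proof of Theorem \ref{thm:main} needs no projective structure.

\begin{thm}\label{thm:finsler}
There is an absolute constant $c>0$ such that every continuous Finsler metric $F$, reversible or not, on a closed hyperbolic manifold $(Y,g_0)$ of dimension $n\geq3$ satisfies
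\[
h(F)\,\HT(Y,F)^{1/n}\geq\frac c{\sqrt{\log n}}\,h(g_0)\Vol(Y,g_0)^{1/n}.
\]
\end{thm}

The best possible statement would be \eqref{eq:BC} with $N=1$. We neither prove nor disprove it. Theorem \ref{thm:main} establishes it up to an absolute factor in the normalized entropy $h\Vol^{1/n}$, and Theorem \ref{thm:cusp} establishes it for cusped structures with $h(F_\Omega)\leq\frac{n-1}2+e^{-2^nC_n\Vol(Y,g_0)}$. The gain in Theorem \ref{thm:main} is in high dimensions. Near the hyperbolic structure the factor $N(F_\Omega)$ is smaller than ours, and we add nothing to the equality case of \cite{BC}.

\subsection{Background}

For Riemannian metrics on closed hyperbolic manifolds, \eqref{eq:BC} holds with $N=1$ by the theorem of Besson, Courtois, and Gallot \cite{BCG}. The eccentricity factor was introduced by Boland and Newberger \cite{BN} to adapt the barycenter method to Finsler metrics. Closed convex projective manifolds were treated in \cite{ABC} and cusped ones in \cite{BC}. For a recent comparison of hyperbolic volume with the volume of the Blaschke metric, see Fox \cite[\S9]{Fox}.

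The eccentricity of a norm relative to any inner product is at least the ratio of the volumes of its unit ball and its John ellipsoid. For the Hilbert norm of a simplex this ratio is $2^{n/2}\sqrt{n+1}/\omega_n$, where $\omega_n$ is the volume of the Euclidean unit ball. Its $n$-th root has order $\sqrt n$. Hence no pointwise comparison with a Riemannian metric that is valid for all convex domains can give Theorem \ref{thm:main}. For general Finsler metrics, Abbondandolo, Alves, Sa\u glam, and Schlenk \cite{AASS} use such a comparison to obtain the inequality of Theorem \ref{thm:finsler} with a constant of order $1/\sqrt n$.

We keep the Patterson--Sullivan measures from the barycenter method, but compare volumes at the scale $n/h$, where that method compares them infinitesimally. The barycenter is replaced by the centerpoint of Rado \cite{Rado}. On the hyperbolic side we need the theorem of Benjamini and Eldan \cite{BE} that the volume of a convex hull grows at most linearly in the number of vertices; we give a short proof with the constant we require. On the projective side we need a lower bound for the volume of Hilbert balls. A bound $a_nr^n$ is due to Vernicos \cite{Ver}, but here the size of $a_n$ is decisive. To control it we adapt the complex-analytic proof of the symmetric Mahler inequality in \cite{OAI}, with a planar domain constructed as in Gross \cite{Gross}. We borrow the method of \cite{OAI} but do not assume its results. Theorem \ref{thm:cusp} is a quantitative form of the ping-pong argument which gives $h(F_\Omega)>\frac{n-1}2$; see \cite[Lemma 4.3.3]{Cra} and \cite[Lemma 11]{Zhu}.

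\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:lemmas} contains the estimates on Hilbert balls, hyperbolic convex hulls, and cusps. In Section \ref{sec:center} we show that every point of $\HH$ is a centerpoint of some Patterson--Sullivan measure. Section \ref{sec:tilt} provides the substitute needed for general Finsler metrics. The three theorems are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Write $Y=\Omega/\Gamma$, and let $\Gamma$ act on $\HH$ by the holonomy of $g_0$. Recall that $h(g_0)=n-1$. The Lebesgue measure of a set $A$ is $|A|$. The Holmes--Thompson volume of a Finsler metric has density $|B^*_x|/\omega_n$, where $B_x^*$ is the dual unit ball. For reversible metrics, $\HT\leq\Vol$ by the Blaschke--Santal\'o inequality.

Let $\mathcal C\subset\R^{n+1}$ be an open convex cone over $\Omega$. We lift $\Gamma$ to matrices of determinant $\pm1$ preserving $\mathcal C$. Write $x\leq x'$ if $x'-x\in\overline{\mathcal C}$, and put $[x,x']=\{z:x\leq z\leq x'\}$. The Hilbert distance is
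\begin{equation}\label{eq:dist}
d(x,x')=\tfrac12\min\{\log(b/a):a,b>0,\ ax\leq x'\leq bx\}.
\end{equation}
For $x\in\mathcal C$, let $K_x$ be the set of linear forms which are nonnegative on $\mathcal C$ and equal to $1$ at $x$, and let
\[
D_x=\conv(K_x\cup-K_x).
\]
Differentiating \eqref{eq:dist} shows that $B_x^*=\frac12(K_x-K_x)$. This is the section of $D_x$ by the hyperplane $\{\alpha:\alpha(x)=0\}$.

We use the following facts about finite volume strictly convex manifolds, from \cite{CLT,CMa,CMb,Cra}; see also \cite[\S\S2--3]{BC}. The boundary $\partial\Omega$ is $C^1$, each of its points is conical or bounded parabolic, and there is an equivariant homeomorphism $f\colon\partial\Omega\to\partial\HH$. The function $d(x,z)-d(o,z)$ extends continuously to $z=\theta\in\partial\Omega$ as the Busemann function $B_{o,\theta}(x)$. The entropy $h=h(F_\Omega)>0$ equals the critical exponent of $\Gamma$, and $h\leq n-1$ by \cite{Tho}. There are finite, nonzero, nonatomic \emph{Patterson--Sullivan measures} $\mu_x$ on $\partial\Omega$ with
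\[
\gamma_*\mu_x=\mu_{\gamma x},\qquad d\mu_x(\theta)=e^{-hB_{o,\theta}(x)}\,d\mu_o(\theta).
\]
The probability measures $\nu_x=f_*\mu_x/\|\mu_x\|$ on $\partial\HH$ therefore satisfy
\begin{equation}\label{eq:harnack}
\nu_{x'}\geq e^{-2h\,d(x,x')}\,\nu_x.
\end{equation}

The stabilizer $\Gamma_p$ of a parabolic point $p$ is conjugate to a hyperbolic cusp group of rank $n-1$ \cite[Theorems 0.4 and 0.5]{CLT}. It fixes the vector $p$ and the supporting linear form $\alpha_p$ at $p$, and it preserves $B_{o,p}$. By Bieberbach's theorem it has a subgroup $\mathbb Z^{n-1}$ of translations whose index is bounded in terms of $n$. These are matrices $\exp X$, where $X$ lies in an abelian Lie algebra whose elements satisfy $X^3=0$.

For $y\in\HH$ and $\theta\in\partial\HH$, let $v(y,\theta)$ be the unit vector at $y$ pointing to $\theta$.

\begin{defn}
For a unit vector $u\in T_y\HH$, let $H_u=\{\theta:\langle v(y,\theta),u\rangle\geq0\}$. The (Tukey) \emph{depth} of $y$ for a probability measure $\nu$ on $\partial\HH$ is
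\[
\dep(\nu,y)=\inf_u\nu(H_u).
\]
We call $y$ a \emph{centerpoint} of $\nu$ if $\dep(\nu,y)\geq\frac1{n+1}$.
\end{defn}

Depth is invariant under isometries. It is upper semicontinuous in $(\nu,y)$, because the hemispheres are closed.

Volumes will be compared by the following standard double counting.

\begin{lemma}\label{lem:unfold}
Let $F$ be a Finsler metric on $Y$, and let $\psi\geq0$ be a Borel function on $\tilde Y\times\HH$ invariant under the diagonal action of $\Gamma$. Suppose that
\[
\int_{\tilde Y}\psi(x,y)\,d\HT(x)\geq a\ \text{ for all }y,\qquad\int_{\HH}\psi(x,y)\,dy\leq b\ \text{ for all }x.
\]
Then $a\Vol(Y,g_0)\leq b\,\HT(Y,F)$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset\tilde Y$ and $\mathcal F_0\subset\HH$ be fundamental domains. Both $\tilde Y\times\mathcal F_0$ and $\mathcal F\times\HH$ are fundamental domains for the diagonal action, so $\psi$ has the same integral over them.
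\end{proof}

We quote three further results. The first is the Margulis lemma.

\begin{thm}[{\cite[Theorem 0.1]{CLT}}]\label{thm:margulis}
There is $\epsilon=\epsilon(n)\in(0,1]$ such that in any properly convex $n$-manifold the loops of length less than $\epsilon$ at a given point generate a virtually nilpotent group.
\end{thm}

The second combines the monotonicity formula and the comparison theorem for generalized Lelong numbers, applied to the weight $\log|G|$.

\begin{thm}[{\cite[Chapter III, \S5 and Theorem 7.1]{Dem}}]\label{thm:lelong}
Let $W\subset\mathbb C^{n+1}$ be open and pseudoconvex, and let $G\colon W\to\mathbb C^m$ be holomorphic with $\{|G|\leq r\}$ compact for all $r<1$. Suppose $G$ vanishes only at $z_0$, and $|G(z)|=O(|z-z_0|^k)$. Then
\[
\sum_{I}\int_{\{|G|<1\}}|\det DG_I|^2\geq\frac{(\pi k)^{n+1}}{(n+1)!},
\]
where $I$ runs over the $(n+1)$-element subsets of $\{1,\dots,m\}$ and $G_I=(G_i)_{i\in I}$.
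\end{thm}

The third is the optimal mean width estimate of Paouris and Pathak; see also Bizeul \cite{Biz}. It is used only for Theorem \ref{thm:finsler}.

\begin{thm}[\cite{PP}]\label{thm:width}
There is an absolute constant $C_0$ such that, for $n\geq2$, every convex body in $\R^n$ of volume $\omega_n$ has a volume-preserving linear image whose support function has average at most $C_0\sqrt{\log n}$ over the unit sphere.
\end{thm}

\section{Geometric lemmas}\label{sec:lemmas}

\subsection{Volumes of Hilbert balls}

In this subsection $\Omega$ is any properly convex domain.

\begin{lemma}\label{lem:interval}
For all $o\in\mathcal C$ and $\ell>0$,
\[
\int_{[o,e^\ell o]}|D_x|\,dx\geq\frac{(2\ell)^{n+1}}{(n+1)!}.
\]
\end{lemma}

Equality holds when $\Omega$ is a simplex.

\begin{proof}
Choose distinct forms $\alpha_1,\alpha_2,\dots$ dense in $K_o$. No two are proportional. The sets
\[
P=\{x:1\leq\alpha_j(x)\leq e^\ell\text{ for }j\leq m\}
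\]
decrease to $[o,e^\ell o]$ as $m\to\infty$, and are compact subsets of $\mathcal C$ for large $m$. It is enough to prove the bound for the integral over such a $P$.

\smallskip\noindent\emph{Step 1: a planar domain.}
Let $q(t)=e^{\ell(1-|t|/\pi)}$ for $|t|\leq\pi$. Let $\varphi$ be the holomorphic function on the unit disk with $\varphi(0)\in\R$ and $\operatorname{Re}\varphi(e^{\mathrm it})=q(t)$. Since $q$ is Lipschitz, $\varphi$ is continuous on the closed disk. It extends analytically across the arcs $0<|t|<\pi$, where $q$ is analytic. The conjugate of the even function $q$ is
\[
\operatorname{Im}\varphi(e^{\mathrm it})=\frac{\sin t}\pi\int_0^\pi\frac{q(s)-q(t)}{\cos s-\cos t}\,ds.
\]
This is odd in $t$, and it is positive on $(0,\pi)$ because $q$ and $\cos$ both decrease there. So $\varphi$ is injective on the circle. By the argument principle it maps the closed disk homeomorphically, and its interior conformally, onto a region
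\[
L=\{u+\mathrm iv:1\leq u\leq e^\ell,\ |v|\leq\tau(u)\}
\]
and its interior. The continuous function $\tau$ is positive and analytic on $(1,e^\ell)$ and vanishes at both endpoints. In particular it is not affine on any interval.

\smallskip\noindent\emph{Step 2: the mass estimate.}
Call $I\subset\{1,\dots,m\}$ a \emph{basis} if $\alpha_I=(\alpha_i)_{i\in I}$ is a basis of the dual space. For a basis $I$ and $t\in[-\pi,\pi]^I$, define $z_I(t)\in\mathbb C^{n+1}$ by $\alpha_i(z_I(t))=\varphi(e^{\mathrm it_i})$ for $i\in I$. Let $p_I$ be the probability, for uniformly distributed $t$, that $\alpha_j(z_I(t))\in L$ for all $j\leq m$. We claim that
\begin{equation}\label{eq:mass}
\sum_Ip_I\geq1.
\end{equation}

Apply Theorem \ref{thm:lelong} to
\[
W=\{z:\alpha_j(z)\in\operatorname{int}L\text{ for all }j\leq m\},\qquad G_j(z)=\big(\varphi^{-1}(\alpha_j(z))\big)^k.
\]
The set $W$ is pseudoconvex, being an intersection of linear preimages of a planar domain. Since the $\alpha_j$ span, the sublevel sets are compact, and the only zero of $G$ is $\varphi(0)o$.

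Only bases $I$ contribute to the sum. For such an $I$ use the coordinates $(\rho,t)$ given by $\varphi^{-1}(\alpha_i(z))=\rho_i^{1/(2k)}e^{\mathrm it_i}$, $i\in I$. In these coordinates, $|\det DG_I|^2$ times Lebesgue measure is $(k/2)^{n+1}d\rho\,dt$. On $\{|G|<1\}$ the point $\rho$ lies in the simplex $\{\rho_i\geq0,\ \sum\rho_i<1\}$, of volume $1/(n+1)!$.

Fix $(\rho,t)$ with all $\rho_i>0$ and let $k\to\infty$. The corresponding point $z$ tends to $z_I(t)$. If $z\in W$ for infinitely many $k$, then $\alpha_j(z_I(t))\in L$ for all $j$. Dividing by $k^{n+1}$ and applying the reverse Fatou lemma, we get
\[
\frac{\pi^{n+1}}{(n+1)!}\leq\sum_I\frac1{2^{n+1}}\cdot\frac{(2\pi)^{n+1}p_I}{(n+1)!},
\]
which is \eqref{eq:mass}.

\smallskip\noindent\emph{Step 3: disjoint simplices.}
For $x\in\operatorname{int}P$ consider the polytope
\[
Q_x=\{w\in\R^{n+1}:|\alpha_j(w)|\leq\tau(\alpha_j(x))\text{ for }j\leq m\}.
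\]
Given a basis $I$ and signs $\sigma\in\{\pm1\}^I$, call $(I,\sigma)$ \emph{feasible at $x$} if the solution $w$ of the equations $\alpha_i(w)=\sigma_i\tau(\alpha_i(x))$, $i\in I$, lies in $Q_x$. Change variables from $t$ to $x=\operatorname{Re}z_I(t)$ and $\sigma_i=\operatorname{sign}t_i$. The substitution $u=q(t)$ turns $dt/2\pi$ into $du/(2\ell u)$ on each half of $[-\pi,\pi]$. So \eqref{eq:mass} becomes
\begin{equation}\label{eq:feasible}
\int_P\ \sum_{(I,\sigma)\text{ feasible at }x}\frac{|\det\alpha_I|}{\prod_{i\in I}\alpha_i(x)}\,dx\geq(2\ell)^{n+1}.
\end{equation}

For almost every $x$, no constraint with index $j\notin I$ is an equality at $w$. Indeed, write $\alpha_j=\sum_{i\in I}c_i\alpha_i$ and $u_i=\alpha_i(x)$. Equality would mean
\[
\sum_ic_i\sigma_i\tau(u_i)=\pm\,\tau\Big(\sum_ic_iu_i\Big).
\]
If this analytic relation held on a set of positive measure, it would hold throughout $\operatorname{int}P$. At least two of the $c_i$ are nonzero, so a mixed second derivative would give $\tau''=0$ on an interval, which is false.

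Thus for almost every $x$, distinct feasible pairs give distinct vertices of $Q_x$, with normal cones generated by the forms $\sigma_i\alpha_i$, $i\in I$. Normal cones at distinct vertices have disjoint interiors. Hence so do the simplices
\[
\conv\big(\{0\}\cup\{\sigma_i\alpha_i/\alpha_i(x):i\in I\}\big).
\]
They all lie in $D_x$, because $\alpha_i/\alpha_i(x)\in K_x$. The integrand in \eqref{eq:feasible} is therefore at most $(n+1)!\,|D_x|$.
\end{proof}

\begin{prop}\label{prop:balls}
For all $o\in\Omega$ and $R>0$,
\[
\int_0^R\HT(B(o,r))\,dr\geq\frac{4^nR^{n+1}}{(n+1)!\,\omega_n}.
\]
\end{prop}

\begin{proof}
Realize $\Omega$ as a bounded subset of $\{x_{n+1}=1\}$. For $z\in\Omega$, the symmetric convex body $D_z$ lies in the slab $|\alpha(z)|\leq1$. By the Brunn--Minkowski inequality, its largest section parallel to the slab is the central one, $B_z^*$. So $|D_z|\leq2|B_z^*|$.

Write $x=sz$ with $s>0$ and $z\in\Omega$. Then $|D_x|\,dx=|D_z|\,dz\,ds/s$. By \eqref{eq:dist}, the set of $s$ with $sz\in[o,e^{2R}o]$ has $ds/s$-measure $2(R-d(o,z))_+$. Lemma \ref{lem:interval} with $\ell=2R$ gives
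\[
\frac{(4R)^{n+1}}{(n+1)!}\leq4\omega_n\int_\Omega(R-d(o,z))_+\,d\HT(z)=4\omega_n\int_0^R\HT(B(o,r))\,dr.\qedhere
\]
\end{proof}

\subsection{Convex hulls and depth in hyperbolic space}

\begin{lemma}[Compare with \cite{BE}]\label{lem:hull}
The convex hull of $m$ points of $\partial\HH$ has volume at most $2m\,\omega_{n-1}/(n-1)$.
\end{lemma}

\begin{proof}
Use the upper half-space model with one of the points at $\infty$, and let $A\subset\R^{n-1}$ be the set of the others. The hull lies above $\conv A$. It also avoids the open half-ball over any open ball of $\R^{n-1}$ which misses $A$.

Let $w\notin A$ be an interior point of $\conv A$, and let $a\in A$ be a nearest point. Write $w=a+ru$ with $r>0$ and $|u|=1$. Let $\rho=\rho(a,u)$ be the largest number such that the open ball with center $a+\rho u$ and radius $\rho$ misses $A$. Then $\rho\geq r$. Also $\rho<\infty$, since the half-space $\langle\,\cdot-a,u\rangle>0$ contains $w$ and hence a point of $A$. The part of the hull above $w$ lies at height at least
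\[
\sqrt{\rho^2-(\rho-r)^2}\geq\sqrt{r\rho}.
\]
Integrate first in the height and then in polar coordinates about $a$. The points $w$ nearest to $a$ contribute at most
\[
\frac1{n-1}\int_{\{u\in S^{n-2}:\,\rho<\infty\}}\int_0^\rho\frac{r^{n-2}}{(r\rho)^{(n-1)/2}}\,dr\,du\leq\frac{2\omega_{n-1}}{n-1}.\qedhere
\]
\end{proof}

Points of given depth lie in the convex hull of a random sample with definite probability \cite{HLO}. We derive the version we need by the sampling argument of \cite{GW}.

\begin{lemma}\label{lem:depth}
For every probability measure $\nu$ on $\partial\HH$ and $0<\delta\leq1$,
\[
\Vol\{y\in\HH:\dep(\nu,y)\geq\delta\}\leq\frac{8(n+1)\,\omega_{n-1}}{(n-1)\,\delta}.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor2(n+1)/\delta\rfloor$, and let $\theta_1,\dots,\theta_{m+1}$ be independent with law $\nu$. Fix $y$ of depth at least $\delta$ and put $v_i=v(y,\theta_i)$. Call an index $i$ \emph{essential} if deleting $v_i$ increases the distance from $0$ to $\conv(v_1,\dots,v_{m+1})$. By Carath\'eodory's theorem at most $n+1$ indices are essential. By symmetry, the last index is essential with probability at most $\frac{n+1}{m+1}\leq\frac\delta2$.

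Suppose $0\notin\conv(v_1,\dots,v_m)$, and let $w$ be the point of this hull nearest to $0$. The last index is then essential whenever $\langle v_{m+1},w\rangle\leq0$, an event of conditional probability at least $\delta$. Hence $0\in\conv(v_1,\dots,v_m)$ with probability at least $\frac12$. In the Klein model centered at $y$, this event says that $y$ lies in the hyperbolic convex hull of $\theta_1,\dots,\theta_m$. By Fubini's theorem, the volume in question is at most twice the expected volume of that hull. Now apply Lemma \ref{lem:hull}.
\end{proof}

\subsection{Generators of cusp groups}

Here, and in the proof of Theorem \ref{thm:cusp}, we put $V=\Vol(Y,F_\Omega)$ and write $c_n,C_n$ for positive constants which depend only on $n$ and may change from line to line.

\begin{lemma}\label{lem:gens}
Let $p\in\partial\Omega$ be a parabolic point. Then $V\geq c_n$. Moreover, there are a point $x\in\Omega$, an element $\gamma\in\Gamma\smallsetminus\Gamma_p$, and a generating set of $\Gamma_p$, such that $\gamma$ and all the generators move $x$ by at most $C_nV$.
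\end{lemma}

\begin{proof}
Let $\delta(x)=\min\{d(x,\lambda x):\lambda\in\Gamma_p\smallsetminus\{1\}\}$. This function is $2$-Lipschitz and $\Gamma_p$-invariant. Parabolic elements with different fixed points do not generate a virtually nilpotent group. So by Theorem \ref{thm:margulis}, the set $\{\delta<\epsilon\}/\Gamma_p$ embeds in $Y$.

In the chart $\alpha_p=1$, the domain $\Omega$ is the union of the rays $\{q+tp:t>0\}$, with $q\in\partial\Omega\smallsetminus\{p\}$. Let $\lambda\in\Gamma_p$ and suppose $ax\leq\lambda x\leq bx$. Applying $\alpha_p$ gives $a\leq1\leq b$, and so $a(x+tp)\leq\lambda(x+tp)\leq b(x+tp)$ for $t\geq0$. By \eqref{eq:dist}, the displacement of $\lambda$ is nonincreasing in $t$ along each ray, and hence so is $\delta$.

As $t\to\infty$ we have $\delta\to0$ by \cite[Lemma 3.3]{BC}. As $t\to0$ we have $\delta\to\infty$. Otherwise, by monotonicity and discreteness, a single $\lambda\neq1$ would have bounded displacement along the ray. By strict convexity it would fix $q$, which is impossible.

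It follows that the open $\Gamma_p$-invariant set $E=\{\epsilon/4<\delta<\epsilon/2\}$ meets each ray in a nonempty interval. As $\partial\Omega\smallsetminus\{p\}$ is connected, so is $E$. A ball of radius $\epsilon/8$ about a point with $\delta>\epsilon/4$ embeds in $\Omega/\Gamma_p$, and has volume at least $c_n$ by Proposition \ref{prop:balls}. The balls of this radius centered in $E$ lie in $\{\delta<\epsilon\}$. So $V\geq c_n$, and at most $V/c_n$ of them can have disjoint images in $\Omega/\Gamma_p$. The connected set $E/\Gamma_p$ therefore has diameter less than $D=C_nV$ in $\Omega/\Gamma_p$. Fix $x\in E$. The balls $B(\lambda x,D)$, $\lambda\in\Gamma_p$, cover the connected set $E$, so the elements of $\Gamma_p$ which move $x$ by at most $2D$ generate it.

Finally, let $2R$ be the least displacement of $x$ by an element $\gamma\notin\Gamma_p$. The open ball of radius $R$ about $x$ in $\Omega/\Gamma_p$ embeds in $Y$. On the ray through $x$, take the points at integer distances $0\leq j\leq R-1$ from $x$ in the direction away from $p$. They satisfy $\delta>\epsilon/4$. They are $1$-separated in $\Omega/\Gamma_p$, since $B_{o,p}$ is $\Gamma_p$-invariant and $1$-Lipschitz. Their $\epsilon/8$-balls are disjoint, so $c_n(R-1)\leq V$.
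\end{proof}

\section{Every point is a centerpoint}\label{sec:center}

\begin{lemma}\label{lem:dirac}
If $x\in\Omega$ tends to $\xi\in\partial\Omega$, then $\nu_x$ tends weakly to the Dirac mass at $f(\xi)$.
\end{lemma}

\begin{proof}
Consider the Gromov product $(x|\theta)_o=\frac12(d(o,x)-B_{o,\theta}(x))\geq0$. We have
\begin{equation}\label{eq:gromov}
e^{h\,d(o,x)}\,d\mu_x(\theta)=e^{2h(x|\theta)_o}\,d\mu_o(\theta).
\end{equation}
For $z$ on the segment from $x$ to $\theta$, we have $2(x|\theta)_o=d(o,x)-d(z,x)-B_{o,\theta}(z)$. By strict convexity and the continuity of Busemann functions, $(x|\theta)_o$ converges as $x\to\xi$, locally uniformly in $\theta\neq\xi$. The limit is
\[
(\xi|\theta)_o=-\tfrac12\big(B_{o,\xi}(z)+B_{o,\theta}(z)\big),
\]
where $z$ is any point of the open segment from $\xi$ to $\theta$. So the mass of \eqref{eq:gromov} outside any neighborhood of $\xi$ stays bounded. By Fatou's lemma, it remains to show that the measure $m_\xi=e^{2h(\xi|\cdot)_o}\mu_o$ on $\partial\Omega\smallsetminus\{\xi\}$ is infinite.

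Changing the base point to any $o'\in\Omega$ gives
\[
m_\xi=e^{-hB_{o,\xi}(o')}\,e^{2h(\xi|\cdot)_{o'}}\mu_{o'}.
\]
If $\xi$ is conical, there are $\gamma_k\in\Gamma$ with $B_{o,\xi}(\gamma_ko)\to-\infty$. Taking $o'=\gamma_ko$ gives $\|m_\xi\|\geq e^{-hB_{o,\xi}(\gamma_ko)}\|\mu_o\|\to\infty$. If $\xi$ is parabolic, the same formula shows that $m_\xi$ is $\Gamma_\xi$-invariant. It is nonzero, and the infinite group $\Gamma_\xi$ acts properly discontinuously on $\partial\Omega\smallsetminus\{\xi\}$, so $m_\xi$ is again infinite.
\end{proof}

\begin{prop}\label{prop:center}
Every $y\in\HH$ is a centerpoint of $\nu_x$ for some $x\in\Omega$.
\end{prop}

\begin{proof}
By \eqref{eq:harnack} and Lemma \ref{lem:dirac}, the map $x\mapsto\nu_x$ extends continuously to $\overline\Omega$ by Dirac masses. For each unit vector $u\in T_y\HH$, the set
\[
U_u=\big\{x\in\overline\Omega:\nu_x(H_u)<\tfrac1{n+1}\big\}
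\]
is open. A boundary point $\xi$ lies in $U_u$ exactly when $\langle v(y,f(\xi)),u\rangle<0$.

If the proposition fails for $y$, these sets cover $\overline\Omega$. Take a partition of unity $\chi_i$ subordinate to a finite subcover $U_{u_i}$, and put $w(x)=\sum_i\chi_i(x)u_i$.

The map $w$ has no zero. Otherwise, by Carath\'eodory's theorem, $0$ would be a convex combination of at most $n+1$ vectors $u_i$ with $x\in U_{u_i}$. Their hemispheres would cover $\partial\HH$ while having total $\nu_x$-measure less than $1$.

On $\partial\Omega$ we have $\langle w(\xi),v(y,f(\xi))\rangle<0$. So the restriction of $w/|w|$ to $\partial\Omega$ is homotopic to the homeomorphism $\xi\mapsto-v(y,f(\xi))$. Such a map cannot extend over the ball $\overline\Omega$, a contradiction.
\end{proof}

\section{A tilted mean and its Jacobian}\label{sec:tilt}

In this section $Y$ is closed and $F$ is a continuous reversible Finsler metric, with distance $d$ on $\tilde Y=\HH$. Fix $s>h(F)$ and $o\in\tilde Y$, and let $\sigma_y$ denote the visual probability measure at $y\in\HH$. In place of the Patterson--Sullivan measures we use
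\[
\mu_x=\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma o)}\sigma_{\gamma o},\qquad\nu_x=\mu_x/\|\mu_x\|.
\]
As $x\to\xi\in\partial\HH$, the measure $\nu_x$ again tends to the Dirac mass at $\xi$. Indeed, by cocompactness $\nu_x$ is at most a constant times $\gamma_*\nu_o$, where $\gamma o$ is an orbit point nearest to $x$. Along a subsequence, these elements $\gamma$ converge to $\xi$ pointwise off one point of the sphere, and $\nu_o$ has no atoms.

For $y\in\HH$ and $\theta_1,\theta_2,\theta_3\in\partial\HH$, put $v_i=v(y,\theta_i)$ and
\[
\kappa(y;\theta_1,\theta_2,\theta_3)=\mathbf 1_{\{|v_1-v_2|\geq1\}}\min\big(|v_3-v_1|,|v_3-v_2|\big).
\]
Define the $\Gamma$-invariant function $\Psi(x,y)=\int\kappa(y;\cdot)\,d\nu_x^{\otimes3}$.

\begin{lemma}\label{lem:triple}
For every $x$, we have $\int_{\HH}\Psi(x,y)\,dy\leq2^{n+3}\omega_{n-1}$.
\end{lemma}

\begin{proof}
We bound $\int\kappa\,dy$ for each triple. It vanishes unless the three points are distinct, so assume $\theta_1=0$, $\theta_2=\infty$ and $|\theta_3|=1$ in the upper half-space. If $y$ has height $z$, then $|v_1-v_2|=2z/|y|$ and $|v_3-v_2|=2z/|y-\theta_3|$. Thus $\kappa$ is supported in the cone $|y|\leq2z$. On this cone $\kappa\leq8z$: if $z\leq\frac14$ then $|y-\theta_3|\geq\frac12$, and otherwise $\kappa\leq2\leq8z$. Inversion in the unit sphere preserves $\kappa$, so the integral is twice its part over $|y|\leq1$. Hence
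\[
\int\kappa\,dy\leq2\int_0^18z\cdot\omega_{n-1}(2z)^{n-1}\,\frac{dz}{z^n}=2^{n+3}\omega_{n-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:tilt}
Let $M=C_0\sqrt{\log n}$. For every $y\in\HH$,
\[
12n^2e^{6n}\Big(\frac{sM}{n-1}\Big)^n\int_{\tilde Y}\Psi(x,y)\,d\HT(x)\geq2^{-n}\omega_n.
\]
\end{prop}

\begin{proof}
Identify $\partial\HH$ with the unit sphere $S\subset T_y\HH$, which bounds the unit ball $B$. For $|u|\leq1$ put
\[
\Lambda_u(x)=\log\int e^{n\langle u,\theta\rangle}d\mu_x(\theta),\qquad d\nu_x^u(\theta)=e^{n\langle u,\theta\rangle-\Lambda_u(x)}\,d\mu_x(\theta).
\]
The probability measure $\bar\nu_x=\avg_{u\in B}\nu^u_x$ satisfies $\bar\nu_x\leq e^{2n}\nu_x$. Let $\Phi(x)$ be its mean. By the divergence theorem,
\begin{equation}\label{eq:Phi}
\Phi(x)=\int\theta\,d\bar\nu_x(\theta)=\frac1n\avg_{u\in B}\nabla_u\Lambda_u(x)=\avg_{u\in S}\Lambda_u(x)\,u.
\end{equation}
Each $\Lambda_u$ is $s$-Lipschitz, so $\Phi$ is Lipschitz. Since $\bar\nu_x\leq e^{2n}\nu_x$, the map $\Phi$ extends continuously to the sphere at infinity as the identity. Its image therefore contains the open ball $B$. If $J$ is the Jacobian of $\Phi$ with respect to $\HT$, the area formula gives
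\begin{equation}\label{eq:area}
\int_{\{|\Phi|\leq1/2\}}J\,d\HT\geq2^{-n}\omega_n.
\end{equation}

At almost every $x$, all the functions $d(\cdot,\gamma o)$ are differentiable, with differentials $\alpha_\gamma\in B_x^*$. At such a point we may differentiate \eqref{eq:Phi} term by term, by dominated convergence. Apply Theorem \ref{thm:width} to $B_x^*$, whose support function is $F$. It gives an inner product on $T_x\tilde Y$ which induces the Holmes--Thompson volume and for which $F$ has average at most $M$ on the unit sphere. Every $\alpha\in B_x^*$ then has $|\alpha|\leq nM$, because the average of $|\alpha(w)|$ over unit vectors $w$ is at least $|\alpha|/n$.

For any linear isometry $O\colon T_y\HH\to T_x\tilde Y$, the last expression in \eqref{eq:Phi} gives
\[
\tr(D_x\Phi\circ O)=\avg_{u\in S}d_x\Lambda_u(Ou)\leq s\avg_{u\in S}F(Ou)\leq sM.
\]
So the singular values of $D_x\Phi$ have sum at most $sM$. The product of the largest $n-1$ of them is thus at most $(sM/(n-1))^{n-1}$.

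To bound the smallest one, regard $\nu_x^u$ as the marginal of a probability measure on pairs $(\gamma,\theta)$, with expectation $\mathbb E^u$. Given $\theta_1,\theta_2\in S$, choose a unit vector $w$ orthogonal to both. The first expression in \eqref{eq:Phi} gives
\[
d_x\langle\Phi,w\rangle=-s\avg_{u\in B}\mathbb E^u\big[\langle\theta,w\rangle(\alpha_\gamma-\mathbb E^u\alpha_\gamma)\big].
\]
This covector has norm at most $2snM\int|\langle\theta,w\rangle|\,d\bar\nu_x$. As $|\langle\theta,w\rangle|\leq|\theta-\theta_i|$ for $i=1,2$, we obtain
\begin{equation}\label{eq:J}
J(x)\leq2n^2\Big(\frac{sM}{n-1}\Big)^n\int\min\big(|\theta-\theta_1|,|\theta-\theta_2|\big)\,d\bar\nu_x(\theta)
\end{equation}
for all $\theta_1,\theta_2\in S$.

Suppose $|\Phi(x)|\leq\frac12$, and let $\theta_1,\theta_2$ be independent with law $\bar\nu_x$. The variable $|\theta_1-\theta_2|^2\leq4$ has mean $2-2|\Phi(x)|^2\geq\frac32$. So $|\theta_1-\theta_2|\geq1$ with probability at least $\frac16$. Integrating \eqref{eq:J} over this event and using $\bar\nu_x\leq e^{2n}\nu_x$ gives
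\[
J(x)\leq12n^2e^{6n}\Big(\frac{sM}{n-1}\Big)^n\Psi(x,y).
\]
Together with \eqref{eq:area}, this proves the proposition.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu_x$ be the normalized Patterson--Sullivan measures, and put $R=\frac{n+1}{2h}$. Let $\psi(x,y)$ be the length of the set of $r\in[0,R]$ such that
\begin{equation}\label{eq:deep}
\dep(\nu_x,y)\geq\frac{e^{-2hr}}{n+1}.
\end{equation}
This function is Borel and $\Gamma$-invariant.

Fix $y$. By Proposition \ref{prop:center} it is a centerpoint of some $\nu_{x_0}$. By \eqref{eq:harnack}, condition \eqref{eq:deep} holds for all $x\in B(x_0,r)$. Proposition \ref{prop:balls} gives
\[
\int_\Omega\psi(x,y)\,d\HT(x)\geq\frac{4^nR^{n+1}}{(n+1)!\,\omega_n}=\frac1{2h}\cdot\frac{2^n(n+1)^n}{h^n\,n!\,\omega_n}.
\]
Now fix $x$. Lemma \ref{lem:depth} gives
\[
\int_{\HH}\psi(x,y)\,dy\leq\frac{8(n+1)^2\omega_{n-1}}{n-1}\int_0^Re^{2hr}\,dr\leq\frac1{2h}\cdot\frac{8(n+1)^2\omega_{n-1}e^{n+1}}{n-1}.
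\]
Lemma \ref{lem:unfold} and the identity $n!\,\omega_n\omega_{n-1}=2^n\pi^{n-1}$ yield
\[
(n-1)^n\Vol(Y,g_0)\leq\frac{8e}\pi\Big(\frac{n-1}{n+1}\Big)^{n-1}(n+1)(\pi e)^n\,h^n\,\HT(Y,F_\Omega).
\]
For $n\geq3$ we have $(\frac{n-1}{n+1})^{n-1}\leq\frac14$, and $e<\pi$. This proves the first inequality. The second follows because $\HT\leq\Vol$ and $2(n+1)\leq2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Take $p$, $x$ and $\gamma$ as in Lemma \ref{lem:gens}. Let $T\cong\mathbb Z^{n-1}$ be the group of elements of $\Gamma_p$ which are translations for both the projective and the hyperbolic structure. Its index is bounded in terms of $n$. So $T$ is generated by words of bounded length in the generators of $\Gamma_p$, and it contains independent elements $\lambda_1,\dots,\lambda_{n-1}$ which move $x$ by at most $C_nV$. Put $k=\lfloor2/\epsilon\rfloor+1$ and
\[
T_1=\langle\lambda_1^k,\dots,\lambda_{n-1}^k\rangle,\qquad T_2=\gamma T_1\gamma^{-1}.
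\]
Each $T_i$ has a basis whose elements move $x$ by at most $D=C_nV$.

We claim that $T_1$ and $T_2$ generate a free product. In the upper half-space model, put the fixed points of $T$ and $\gamma T\gamma^{-1}$ at $\infty$ and $0$, and let $\iota$ be inversion in the unit sphere. Then $T$ and $\iota\gamma T\gamma^{-1}\iota$ are lattices of Euclidean translations. After a dilation of the model, their shortest vectors have the same length $a$. The point at height $1$ above $0$ is then moved by at most $a$ by nontrivial elements of both $T$ and $\gamma T\gamma^{-1}$. Theorem \ref{thm:margulis}, applied to the hyperbolic structure, gives $a\geq\epsilon$, so $ka>2$. Hence nontrivial elements of $T_1$ send the unit ball of $\R^{n-1}$ into its exterior, and those of $T_2$ send the exterior into the ball. The ping-pong lemma proves the claim.

For $s>h$, let $\Sigma_i=\sum_{\lambda\in T_i\smallsetminus\{1\}}e^{-s\,d(x,\lambda x)}$. By the claim and the triangle inequality, $\sum_{j\geq1}(\Sigma_1\Sigma_2)^j$ is at most the Poincar\'e series of $\Gamma$, which converges. So $\Sigma_i<1$ for some $i$.

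Give $\R^{n+1}$ the norm with unit ball $[-x,x]$. For $\lambda\in\Gamma$, the operator norm $\|\lambda\|$ is the least $b$ with $\lambda x\leq bx$. By \eqref{eq:dist},
\[
e^{2d(x,\lambda x)}=\|\lambda\|\,\|\lambda^{-1}\|.
\]
Write the basis of $T_i$ as $\exp X_1,\dots,\exp X_{n-1}$. Unipotent matrices have norm at least $1$, so $\|\exp(\pm X_l)\|\leq e^{2D}$. Since $X_l^3=0$, we have $X_l=\frac12(\exp X_l-\exp(-X_l))$, and hence $\|X_l\|\leq e^{2D}$. For nonzero $j\in\mathbb Z^{n-1}$, put $X=\sum j_lX_l$ and $|j|=\sum|j_l|$. Then
\[
\|\exp(\pm X)\|\leq1+\|X\|+\tfrac12\|X\|^2\leq3|j|^2e^{4D}.
\]
Therefore
\[
1>\Sigma_i\geq(3e^{4D})^{-s}\sum_{j\neq0}|j|^{-2s}.
\]
This forces $2s>n-1$, and the last sum is then at least $c_n/(2s-n+1)$. Letting $s$ decrease to $h\leq n-1$, we get
\[
2h-(n-1)\geq c_n(3e^{4D})^{-(n-1)}.
\]
Since $D=C_nV$ and $V\geq c_n$, the theorem follows after enlarging $C_n$.
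\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finsler}]
Replacing $F(v)$ by $F(v)+F(-v)$ does not increase the entropy. It replaces $B_x^*$ by $B_x^*-B_x^*$, so by the Rogers--Shephard inequality it multiplies $\HT$ by at most $4^n$. We may therefore assume that $F$ is reversible.

Apply Lemma \ref{lem:unfold} to $\Psi$, using Lemma \ref{lem:triple} and Proposition \ref{prop:tilt}. Since $\omega_{n-1}\leq n\omega_n$, we obtain
\[
(n-1)^n\Vol(Y,g_0)\leq96n^3\big(4e^6C_0\sqrt{\log n}\big)^n\,s^n\,\HT(Y,F).
\]
Let $s$ decrease to $h(F)$ and take $n$-th roots.
\end{proof}

\end{document}
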